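\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[left=1.3in,right=1.3in,top=1.2in,bottom=1.3in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\pf}{{\em Proof}}
\newcommand{\pfof}[1]{{\em Proof of #1}}

\begin{document}
\title{Cremona special sets and nodal quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

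\begin{abstract}
A set of points in projective space is Cremona special if the standard Cremona transformations centered at its points produce only finitely many projectively distinct sets. The classification of these sets is open in dimension greater than two. We classify the Cremona special sets of at least nine points in $\mathbb{P}^3$ whose blow-up contains a periodic surface other than a quadric: they consist of nine or ten double points of a quartic K3 surface. We also determine all unnodal sets in $\mathbb{P}^3$ whose blow-up has pseudo-effective anticanonical class. We do not decide whether such a periodic surface always exists.
\end{abstract}
\maketitle

\section{Introduction}
The standard Cremona transformation of $\PP^r$ replaces one configuration of $n$ points by another, and induces an isomorphism in codimension one between the two blow-ups. Coble \cite{Coble1916} observed that these operations, together with the permutations of the points, define an action of a Weyl group on configurations up to projective equivalence. The stabilizer of a configuration acts on its blow-up by pseudo-automorphisms. When the Weyl group is infinite, the configurations with a finite orbit are called {\em Cremona special}. We work over $\C$, and we include in this definition that the configuration is {\em unnodal}, meaning that its whole orbit is in general linear position.

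The problem of finding all Cremona special sets goes back to Coble \cite[p.~278]{Coble1929}. For the plane, the answer of Cantat and Dolgachev \cite{CD2012} is that they are the nine base points of an unnodal Halphen pencil and the ten nodes of an unnodal rational sextic. In higher dimensions there are examples, the best known being the ten nodes of a Cayley symmetroid in $\PP^3$ \cite{Coble1919,DO1988}. Dolgachev \cite{Dolgachev2011} surveys them and points out that no classification is known. The methods of \cite{CD2012} are specific to surfaces, see \cite[Remark 1.1]{CD2012}.

In this paper we study the problem for $n\geq 9$ points in $\PP^3$. This is the range in which the root lattice is indefinite. Let $X$ be the blow-up of $\PP^3$ at an unnodal set $P$, and let
\[L=2H-E_1-\cdots-E_n=-\tfrac12K_X.\]
Our first step is to compute the section ring of $L$. It needs no assumption on the orbit of $P$.

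\begin{prop}\label{ring}
Let $P$ be an unnodal set of nine points in $\PP^3$. Then $\bigoplus_{m\geq0}H^0(X,mL)$ is one of the polynomial rings
\[\C[Q],\qquad \C[Q,Q'],\qquad \C[Q,F],\]
where $Q,Q'$ are quadrics through $P$ and $F$ is a quartic singular along $P$.
\end{prop}

Thus for $m\geq3$ no irreducible surface of degree $2m$ has nine points of multiplicity $m$ in unnodal position. The condition on the position cannot be dropped, since there are sextics with ten triple points \cite{EPS2003}.

Call a prime divisor of $X$ a {\em periodic surface} if it has a finite orbit under the group $\PsAut(X)$ of pseudo-automorphisms. By a {\em quartic K3 surface} we mean a quartic with at worst rational double points. Our main result is the following.

\begin{theorem}\label{main01}
Let $P$ be a Cremona special set of $n\geq9$ points in $\PP^3$. Then $P$ lies on at most one quadric, and exactly one of the following holds:
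\begin{enumerate}
\item $n\leq10$, and $P$ is contained in the singular locus of a quartic K3 surface;
\item $X$ has no periodic surface, apart from the proper transform of the quadric through $P$ if there is one.
\end{enumerate}
Conversely, every unnodal set of $n\geq9$ singular points of an irreducible quartic is Cremona special and satisfies (1). Such sets exist for $n=9$ and $n=10$.
\end{theorem}

Nodal quartics are a classical subject \cite{Jessop1916}, and we claim no novelty for the examples. The point of the theorem is that a periodic surface of any degree, with any singularities, is a quadric or a quartic K3 surface, and that in the second case there is no room for an eleventh point. The same alternative holds under a purely numerical hypothesis.

\begin{theorem}\label{main02}
Let $P$ be an unnodal set of $n\geq10$ points in $\PP^3$. Then $-K_X$ is pseudo-effective if and only if $P$ lies on a quadric, or $n=10$ and $P$ is contained in the singular locus of a quartic K3 surface.

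In particular, suppose that $P$ is Cremona special, lies on no quadric and does not satisfy (1). Then no nonzero pseudo-effective class on $X$ has a finite orbit under $\PsAut(X)$.
\end{theorem}

These results fall short of a complete solution of Coble's problem in $\PP^3$, because we have not been able to exclude case (2). They reduce the problem for $n\geq9$ to the following existence statement.

\begin{conj}
The blow-up of a Cremona special set of $n\geq9$ points in $\PP^3$ contains a periodic surface which is not a quadric.
\end{conj}

Structure of this paper: Section 2 recalls the Weyl group action and collects consequences of unnodality. Section 3 proves Proposition \ref{ring} by restricting to a quadric. Section 4 treats the quartics, using automorphisms and lattices of K3 surfaces. Section 5 proves Theorems \ref{main01} and \ref{main02}.

\section{Unnodal sets}
\subsection{The Weyl group}
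We refer to \cite[Ch.~VI]{DO1988} for this subsection. Let $r=2$ or $3$, and let $P=(p_1,\dots,p_n)$ be an ordered set in $\PP^r$ with no $r+1$ points on a hyperplane. Choose $r+1$ of the points and make them the coordinate points. The {\em move} centered at them keeps these points, and replaces each of the others by its image under $[x_0:\cdots:x_r]\mapsto[x_0^{-1}:\cdots:x_r^{-1}]$.

\begin{defi}
The set $P$ is {\em unnodal} if no finite sequence of moves leads to a set with $r+1$ points on a hyperplane. An unnodal set, with $n\geq9$ if $r=2$ and $n\geq8$ if $r=3$, is {\em Cremona special} if moves and permutations produce only finitely many projective equivalence classes.
\end{defi}

Let $X$ be the blow-up of an unnodal set, with the usual basis $H,E_1,\dots,E_n$ of $\Pic(X)$. Declare this basis orthogonal, with $(H,H)=r-1$ and $(E_i,E_i)=-1$. Put $L=-K_X/(r-1)$. This class is primitive, and $L^\perp$ has the basis
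\[\alpha_0=H-E_1-\cdots-E_{r+1},\qquad \alpha_i=E_i-E_{i+1}\quad(1\leq i<n).\]
The reflections in these vectors generate the Coxeter group $W$ with diagram $T_{2,r+1,n-r-1}$. A {\em root} is an element of the orbit $W\alpha_0$. This orbit contains all the $\pm\alpha_i$.

A sequence of moves and permutations from $P$ to $P'$ induces a pseudo-isomorphism $X\dashrightarrow X'$, which is an isomorphism if $r=2$. In the given bases it acts on divisor classes by an element of $W$, and every element of $W$ occurs. In this way $W$ acts on projective equivalence classes of unnodal sets. The elements of the stabilizer $W_P$ of $P$ are induced by pseudo-automorphisms of $X$. If $P$ is Cremona special, then $W_P$ has finite index in $W$.

No root is effective, since after moves it would become $\alpha_0$, the class of a hyperplane through $r+1$ points. For $r=2$ this applies to the classes
\begin{equation}\label{roots}
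\begin{gathered}
E_1-E_2,\qquad H-E_1-E_2-E_3,\qquad 2H-E_1-\cdots-E_6,\\
3H-2E_1-E_2-\cdots-E_8,\qquad 4H-3E_1-E_2-\cdots-E_{10},
\end{gathered}
\end{equation}
to their permutations and to their negatives. In particular, the blow-up of eight unnodal points in the plane is a del Pezzo surface of degree one.

For $r=3$ a move is the flop of the six edges of the coordinate tetrahedron. The blow-ups of $X$ and of $X'$ along these edges are the same variety $\widehat X$, with the same exceptional divisors. Hence $K_X$ and $K_{X'}$ have the same pullback to $\widehat X$, and so do $L$ and $L'$.

\subsection{Invariant classes}
\begin{lemma}\label{invariant}
Let $P$ be unnodal, with $r=2$, $n\geq10$ or with $r=3$, $n\geq9$.
\begin{enumerate}
\item A class in $\Pic(X)_\R$ with a finite $W$-orbit is a multiple of $L$.
\item Every irreducible component of a member of $|mL|$ belongs to $|kL|$ for some $k\geq1$.
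\end{enumerate}
\end{lemma}
\pf. (1) We have $(L,L)\neq0$, so $\Pic(X)_\R=\R L\oplus L^\perp_\R$. The second summand is the geometric representation of the infinite Coxeter group $W$. It is faithful, and it is irreducible because the diagram is connected and the form is nondegenerate. The vectors in it with a finite orbit form an invariant subspace. This subspace is proper since $W$ is infinite, so it is zero.

(2) After any sequence of moves and permutations, the component becomes a component of a member of $|mL'|$. It is then an exceptional divisor, or the proper transform of a hypersurface of degree at most $3m$. These have only finitely many classes, so (1) applies.\qed

\subsection{Projections and quadrics}
Subsets of unnodal sets are unnodal. We also need the following.

\begin{lemma}\label{quadrics}
Let $P$ be an unnodal set in $\PP^3$.
\begin{enumerate}
\item The projection of $p_2,\dots,p_n$ from $p_1$ is an unnodal set in $\PP^2$.
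\item A quadric through seven points of $P$ is irreducible and smooth at these points. Two such quadrics through the same seven points meet transversally there.
\item No twisted cubic contains seven points of $P$.
\end{enumerate}
\end{lemma}
\pf. The move centered at $p_1,p_i,p_j,p_k$ induces the plane move centered at the images of $p_i,p_j,p_k$. Three images are collinear only if four points are coplanar. This gives (1).

A reducible quadric through seven points has a plane containing four of them. If the quadric is singular at one of the seven, the other six project onto a conic, contrary to (1) and \eqref{roots}. If two quadrics were tangent at one of the points, some member of their pencil would be singular there. This gives (2). Finally, the cone over a twisted cubic with vertex on the curve is a quadric, so (2) implies (3).\qed

\section{The anticanonical ring of nine points}
\subsection{The quadric surface}
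In this section $P$ is an unnodal set of nine points in $\PP^3$, and $Q$ is a quadric through $P$. Restriction to such a quadric is a standard tool for linear systems with general base points, see \cite{BDP2016}. For a special set we must allow $Q$ to be a cone, and to contain curves which are flopped by the moves.

Let $V$ be the blow-up of the minimal resolution of $Q$ at $p_1,\dots,p_8$, and let $S$ be the blow-up of $V$ at $p_9$. Then $S$ is the minimal resolution of the proper transform $\overline Q\in|L|$. We keep the notation $H,E_i$ for the classes induced on these surfaces, and put
\[f=-K_V=2H-E_1-\cdots-E_8.\]
Then $f^2=0$, $f\cdot H=4$ and $L|_S=f-E_9=-K_S$. The orthogonal complement of $H,E_1,\dots,E_8$ in $\Pic(V)$ is generated by a class $\alpha$ with $\alpha^2=-2$. If $Q$ is smooth, $\alpha$ is the difference of the two rulings. If $Q$ is a cone, we take $\alpha$ to be the curve over the vertex.

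\begin{lemma}\label{nef}
The class $f$ is effective and nef.
\end{lemma}
\pf. The members of $|f|$ are cut out by the other quadrics through $p_1,\dots,p_8$, and at least one such quadric exists. By Lemma \ref{quadrics}, its intersection with $Q$ is smooth at the eight points. An irreducible curve on which $f$ is negative therefore comes from a curve of degree $d\leq4$ containing more than $2d$ of these points. Then $d\leq3$. A plane curve is excluded by general linear position, and a twisted cubic by Lemma \ref{quadrics}.\qed

\subsection{Reduction of pluri-anticanonical curves}
A move takes $Q$ to a quadric through the new set, with an associated surface $S'$. The pullbacks of $-K_S$ and $-K_{S'}$ to a common resolution agree, because those of $L$ and $L'$ agree on $\widehat X$. We obtain identifications
\begin{equation}\label{transfer}
H^0(S,-mK_S)=H^0(S',-mK_{S'}).
\end{equation}
Corresponding divisors agree away from the faces of the tetrahedron. We use this to simplify a given divisor. Lowering the degree of a space curve by moves is a classical device, compare \cite{LU2006}. Here we apply it to several curves at once.

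\begin{prop}\label{reduction}
Let $m\geq1$ and $D\in|-mK_S|$. After a sequence of moves centered among $p_1,\dots,p_8$, every component of $D$ is the curve over the vertex or has one of the classes
\[-K_S,\qquad -2K_S,\qquad -K_S\pm\alpha.\]
Moreover $h^0(S,-mK_S)=1$ and $|-2K_S|\neq\emptyset$.
\end{prop}
\pf. The image $N$ of $D$ on $V$ belongs to $|mf|$, and $\mult_{p_9}N\geq m$. Write
\[N=\sum_j c_jR_j+N_0,\]
where the $R_j$ are the components through $p_9$. Since $f$ is nef and $f\cdot N=0$, every component of $N$ is orthogonal to $f$. So if $R_j$ has degree $d_j$ and multiplicity $m_{ij}$ at $p_i$, then $\sum_{i\leq8}m_{ij}=2d_j$.

\underline{Step 1.} We arrange that $m_{ij}=d_j/4$ for all $i\leq8$ and all $j$.

A move centered among $p_1,\dots,p_8$ is an isomorphism near $p_9$. It takes the $R_j$ to the components of the new divisor through the new ninth point. Fix positive real numbers $t_j$ which are linearly independent over $\Q$, and put
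\[d=\sum_jt_jd_j,\qquad m_i=\sum_jt_jm_{ij}.\]
Only finitely many values of $d$ lie below a given bound. We may thus assume that no sequence of such moves decreases $d$.

The move centered at a four-element set $I$ is given by cubics singular at its centers. It takes $R_j$ to a curve of degree at most $3d_j-2\sum_{i\in I}m_{ij}$. Minimality gives $\sum_{i\in I}m_i\leq d$. The same holds for the complement of $I$, and $\sum_{i\leq8}m_i=2d$. Hence equality holds for every $I$, and $m_i=d/4$ for every $i$. By the independence of the $t_j$, we get $m_{ij}=d_j/4$.

\underline{Step 2.} We determine the components.

Let $x_j=d_j/4$, a positive integer. The class $R_j-x_jf$ is orthogonal to $H,E_1,\dots,E_8$, so
\[R_j\sim x_jf+y_j\alpha,\qquad y_j\in\Z.\]
By adjunction $p_a(R_j)=1-y_j^2$. Let $\mu_j=\mult_{p_9}R_j$. If $y_j=\pm1$, then $R_j$ is smooth and $\mu_j=1$. If $y_j=0$, then $\mu_j\leq2$. If $y_j=0$ and $x_j=1$, then $R_j$ is cut out by a second quadric through all nine points, and $\mu_j=1$ by Lemma \ref{quadrics}. In every case $\mu_j\leq x_j$. Since $H\cdot N=4m$, we find
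\[m\leq\sum_jc_j\mu_j\leq\sum_jc_jx_j=m-\tfrac14H\cdot N_0\leq m.\]
Therefore $\mult_{p_9}N=m$, $\mu_j=x_j$ and $H\cdot N_0=0$. As $f\cdot E_i=1$, the only possible component of $N_0$ is the curve over the vertex. The curve $E_9$ is not a component of $D$. The proper transform of $R_j$ has class $-x_jK_S+y_j\alpha$, where $(x_j,y_j)$ is $(1,0)$, $(2,0)$ or $(1,\pm1)$.

\underline{Step 3.} We prove the last assertion, which by \eqref{transfer} may be checked after the moves.

All components of $D$ lie in the negative definite lattice spanned by $K_S$ and $\alpha$. The moving part of $|D|$ has nonnegative square and is linearly equivalent to a subdivisor of $D$. So it is zero, and $h^0(-mK_S)=1$.

If some component has class $-K_S$ or $-2K_S$, then $|-2K_S|\neq\emptyset$. Otherwise some component has class $-K_S+y\alpha$ with $y=\pm1$. Since $D\cdot\alpha=0$, another one has class $-K_S-y\alpha$ or $-y\alpha$. The sum of the two lies in $|-2K_S|$ or $|-K_S|$.\qed

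\subsection{The section ring}
\pfof{Proposition \ref{ring}}. Let $A=\bigoplus_m H^0(X,mL)$ and $B=\bigoplus_m H^0(S,-mK_S)$. Since $\overline Q$ is normal, $B$ is also the section ring of $L|_{\overline Q}$. Restriction embeds $A/(Q)$ in $B$. By Proposition \ref{reduction}, the graded pieces of $B$ have dimension at most one, and $B_2\neq0$ unless $B=\C$.

If $B=\C$, then $A=\C[Q]$.

If $B_1\neq0$, then $B$ is a polynomial ring on a generator of degree one. This generator lifts to a quadric $Q'$, since $H^1(X,\OO_X)=0$. Hence $A=\C[Q,Q']$.

Suppose finally that $B_1=0$ and $B_2=\C s\neq0$. A nonzero element of odd degree $m$ would have square proportional to $s^m$. The divisor of $s$ would then be twice a member of $|-K_S|$, which is impossible. So $B=\C[s]$. Also $h^0(X,L)=1$, so the nine points impose independent conditions on quadrics and $H^1(X,L)=0$. Thus $s$ lifts to a quartic $F$, and $A=\C[Q,F]$.\qed

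\section{Quartic surfaces}
\subsection{The singularities}
Let $P$ be an unnodal set of $n\geq9$ points, and let $F$ be an irreducible quartic singular along $P$. By Lemma \ref{invariant}(2), the corresponding member of $|2L|$ contains no $E_i$. So $F$ has multiplicity exactly two at each $p_i$. In coordinates with $p_1=[0:0:0:1]$, its equation is
\[F=F_2z^2+2F_3z+F_4,\qquad F_2\neq0,\]
where the $F_k$ are ternary forms. Put $\Delta=F_3^2-F_2F_4$, so that
\[F_2F=(F_2z+F_3)^2-\Delta.\]
Since $F$ is irreducible, $\Delta$ is not a square. For $i\geq2$, the form $F_2z+F_3=\frac12\partial F/\partial z$ vanishes at $p_i$. Hence the sextic $\Delta$ is singular at the projection $q_i$ of $p_i$.

\begin{prop}\label{K3}
The surface $F$ is a quartic K3 surface.
\end{prop}
\pf. The blow-up $Z$ of the plane at $q_2,\dots,q_9$ is a del Pezzo surface of degree one, and $\Delta$ defines a curve $B\in|-2K_Z|$. As $-K_Z\cdot B=2$ and $\Delta$ is not a square, $B$ is reduced.

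We claim that $B$ has at worst double points. Every point of $Z$ lies on a member $A$ of $|-K_Z|$, and $A$ is irreducible of arithmetic genus one. If $A\not\subset B$, the claim at this point follows from $A\cdot B=2$. Otherwise $B=A+A'$ with $A'\in|-K_Z|$, and it follows from $A\cdot A'=1$.

So the double cover of $Z$ branched along $B$ is a K3 surface with rational double points, and it is birational to $F$. If $\nu:Y\to F$ is a resolution, the subsheaf $\nu_*\omega_Y\subset\omega_F\cong\OO_F$ therefore has a nonzero global section, and equals $\omega_F$. This means that $F$ is normal with rational singularities.\qed

\subsection{Finiteness of the orbit}
\begin{prop}\label{finite}
The set $P$ is Cremona special, and the proper transform of $F$ is periodic.
\end{prop}
\pf. Let $Y$ be the minimal resolution of $F$. Consider the pairs $(F',P')$, where $P'$ is an ordered unnodal set of $n$ points, and $F'$ is an irreducible quartic singular along $P'$ and birational to $F$. By Proposition \ref{K3}, the minimal resolution of $F'$ is a K3 surface, hence is isomorphic to $Y$. So $F'$ is the image of $Y$ under a complete linear system of square $4$ with an irreducible member.

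By Sterk's theorem \cite{Sterk1985}, the complete linear systems on $Y$ of a given square which contain an irreducible curve form finitely many orbits under $\Aut(Y)$. Each $F'$ has finitely many singular points. Thus there are finitely many pairs $(F',P')$ up to projective equivalence.

Moves and permutations preserve $L$, so they take $(F,P)$ to such pairs. Hence $P$ is Cremona special. A pseudo-automorphism of $X$ preserves $K_X$, so it takes $(F,P)$ to a pair $(F',P)$. Only the identity of $\PP^3$ fixes all points of $P$, so there are finitely many possibilities for this $F'$.\qed

\subsection{Eleven points}
The next proof uses the familiar relation, for Enriques and Coble surfaces, between $(-2)$-curves and anti-invariant classes of square $-4$ on the K3 cover.

\begin{prop}\label{eleven}
We have $n\leq10$.
\end{prop}
\pf. Suppose not. We may assume $n=11$. Let $Z$ now be the blow-up of the ten unnodal points $q_2,\dots,q_{11}$, with exceptional curves $E_i$, and let $B\in|-2K_Z|$ be defined by $\Delta$. We will find an effective root on $Z$.

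\underline{Step 1.} The double cover.

By Lemma \ref{invariant}(2), $B$ is irreducible or is the sum of two irreducible members of $|-K_Z|$. In the second case the two members coincide, since $K_Z^2=-1$, and $\Delta$ is a square. So $B$ is irreducible. It has arithmetic genus zero, hence is smooth and rational.

The double cover $\pi:Y\to Z$ branched along $B$ is a K3 surface birational to $F$, so it is the minimal resolution of $F$. Let $h$ be the class of a plane section on $Y$, and let $e_i$ be the fundamental cycle over $p_i$. These classes are mutually orthogonal, with $h^2=4$ and $e_i^2=-2$. The pullback of a line under the projection is $\ell=h-e_1$. Thus $\ell^2=\ell\cdot e_1=2$.

\underline{Step 2.} There is a class $u\in\Pic(Y)$ with $u^2=-4$ which is orthogonal to $\pi^*\Pic(Z)$.

For $i\geq2$ we have $E_i\cdot B=2$. So $\pi^{-1}(E_i)$ is a $(-2)$-curve, or a pair of $(-2)$-curves meeting once. Its components span a root lattice of type $A_1$ or $A_2$, and both $e_i$ and $\pi^*E_i$ are vectors of square $-2$ in it. These ten lattices are orthogonal to one another and to $\ell$. Using their Weyl groups, we find an isometry $\sigma$ of $\Pic(Y)$ with $\sigma(\ell)=\ell$ and $\sigma(e_i)=\pi^*E_i$ for $i\geq2$. Then $u=\sigma(e_1)-\ell$ has the required properties.

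\underline{Step 3.} The root.

Let $H^+$ and $H^-$ be the invariant and anti-invariant lattices of the covering involution in $H^2(Y,\Z)$. Let $\rho$ be the rank of $H^+$, and $(\Z/2)^a$ its discriminant group. The fixed locus is one rational curve, so Nikulin's formulas \cite[Thm.~4.2.2]{Nikulin1983} give $22-\rho-a=\rho-a=0$. Hence both $H^+$ and $H^-$ have rank $11$ and discriminant group $(\Z/2)^{11}$. It follows that $H^+=\pi^*\Pic(Z)$ and $(H^\pm)^*=\frac12H^\pm$.

Since $H^2(Y,\Z)$ is unimodular, it projects onto $(H^-)^*$. So there is $b\in\Pic(Z)$ with
\[\delta=\tfrac12(u+\pi^*b)\in H^2(Y,\Z).\]
The class $\delta$ is algebraic, and we are free to change $b$ modulo $2$. As $\delta^2=(b^2-2)/2$ is even, $b^2\equiv2\pmod4$. Therefore $b$ is congruent modulo $2$ to
\[\sum_{i\in I}E_i\ \text{ with }|I|\in\{2,6,10\},\qquad\text{or to}\qquad H+\sum_{i\in I}E_i\ \text{ with }|I|\in\{3,7\}.\]
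Each of these classes is represented by a permutation of a root in \eqref{roots}. Take $b$ to be such a root. Then $\delta^2=-2$, and $\delta$ or $-\delta$ is effective by Riemann--Roch. Since $\pi_*\delta=b$, one of the roots $\pm b$ is effective. This contradicts Lemma \ref{quadrics}(1).\qed

\subsection{Existence}
\begin{prop}\label{exist}
There is a quartic K3 surface with ten nodes which form an unnodal set.
\end{prop}
\pf. Every even lattice of signature $(1,10)$ embeds primitively in the K3 lattice \cite[Thm.~1.12.4]{Nikulin1980}. By the surjectivity of the period map, there is a K3 surface $Y$ with
\[\Pic(Y)\cong\langle4\rangle\oplus\langle-2\rangle^{10}.\]
We may assume that the generator $h$ of the first summand is nef. All intersection numbers with $h$ are divisible by $4$. In particular there is no elliptic pencil of degree one or two, and by \cite{SaintDonat1974} the system $|h|$ maps $Y$ birationally onto a quartic K3 surface $F$. The lattice $h^\perp$ shows that its singular set $P$ consists of ten nodes. The proper transform of $F$ in $X$ is $Y$, and the restriction $\Pic(X)\to\Pic(Y)$ is an isomorphism.

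This last property implies that the degree of every curve on $F$ is divisible by $4$. So all plane sections are reduced and irreducible, and have at most three singular points. Thus no four nodes are coplanar.

Moreover $F$ contains no line. Since $L$ has degree zero on the proper transform of a line through two points of $P$, the surface $Y$ is disjoint from the curves flopped by a move. The move therefore maps $Y$ isomorphically onto a member of $|2L'|$, and the restriction from $\Pic(X')$ is again an isomorphism. By induction $P$ is unnodal.\qed

\section{The classification}
\subsection{Pencils of quadrics}
The second ring in Proposition \ref{ring} does not occur for a Cremona special set. The proof adapts the treatment of points on a plane cubic in \cite[\S6]{CD2012}.

\begin{prop}\label{pencil}
A Cremona special set of $n\geq9$ points in $\PP^3$ does not lie on two distinct quadrics.
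\end{prop}
\pf. Suppose it does. The first nine points again have a finite orbit, so we may assume $n=9$. The diagram $T_{2,4,5}$ is of hyperbolic type, and its root lattice $\Lambda=L^\perp$ is even, of signature $(1,8)$ and discriminant $2$. Every vector of square $-2$ in $\Lambda$ is a root \cite[Prop.~5.10]{Kac1990}. The group $W$ is a lattice in $O(1,8)$, so by the Borel density theorem its subgroups of finite index act irreducibly on $\Lambda_\C$.

Apply Proposition \ref{reduction} with $m=1$. After moves, the intersection $C$ of the two quadrics is a reduced irreducible curve of arithmetic genus one, smooth along $P$. Identify it with its proper transform, the base locus of $|L|$. Each edge of a tetrahedron has degree zero against $L$ and is not contained in $C$, so it is disjoint from $C$. Hence every move maps $C$ isomorphically onto a quartic curve, which is the new base curve.

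In particular $W_P$ acts on $C$, and the restriction homomorphism
\[\chi:\Lambda\to\Pic^0(C)\]
is equivariant. Its kernel contains no root. Otherwise, after moves, $\OO_C(1)\cong\OO_C(p_1+\cdots+p_4)$, and these four points would be coplanar because $C$ is linearly normal.

If $C$ is cuspidal, then $\chi$ is a complex linear form which $W_P$ preserves up to scalars. Then $\chi=0$, a contradiction. If $C$ is smooth or nodal, a subgroup $\Gamma\subset W_P$ of finite index acts trivially on $\Pic^0(C)$. Then $\chi$ vanishes on $\sum_{\gamma\in\Gamma}(\gamma-1)\Lambda$, which has finite index in $\Lambda$. So the image of $\chi$ is finite, and is generated by two elements.

It follows that $M=\ker\chi$ contains a primitive sublattice of $\Lambda$ of rank $7$. For a prime $p$, the bilinear form on $\Lambda/p\Lambda$ has rank at least $8$, so it has rank at least $4$ on any subspace of codimension two. Thus $M\otimes\Z_p$ contains an even unimodular lattice of rank at least $4$, and represents $-2$ by Hensel's lemma. An indefinite lattice of rank at least $4$ represents every nonzero integer that it represents over all $\Z_p$ \cite[Ch.~9, Thm.~1.5]{Cassels1978}. Hence $M$ contains a root, a contradiction.\qed

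\subsection{Periodic surfaces}
\pfof{Theorem \ref{main01}}. Let $P$ be Cremona special. By Proposition \ref{pencil} it lies on at most one quadric. The class of a periodic surface $D$ has a finite orbit under $W_P$, hence under $W$. By Lemma \ref{invariant}, $D\in|mL|$ for some $m\geq1$.

The equation of $D$ is an irreducible homogeneous element of the ring of Proposition \ref{ring}, taken for the first nine points. Homogeneous elements of these rings are products of elements of degree one or two. So $D$ is the quadric through $P$, or an irreducible quartic singular along $P$. In the second case (1) holds by Propositions \ref{K3} and \ref{eleven}. Thus (1) or (2) holds, and by Proposition \ref{finite} they exclude each other.

The converse follows from Propositions \ref{K3}, \ref{finite} and \ref{eleven}. Proposition \ref{exist} gives an example with ten points, and omitting one of them gives an example with nine.\qed

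\subsection{Pseudo-effective anticanonical classes}
We use the following standard observation.

\begin{lemma}\label{restrict}
Let $\xi$ be a pseudo-effective class on $X$, let $M$ be a prime divisor, and let $\widetilde M$ be a resolution of $M$. There is $s\geq0$ such that $\xi-sM$ and its pullback to $\widetilde M$ are both pseudo-effective.
\end{lemma}
\pf. For an ample class $A$ and $\epsilon>0$, write $\xi+\epsilon A\equiv s_\epsilon M+D_\epsilon$, where $s_\epsilon\geq0$ and $D_\epsilon$ is effective and does not contain $M$. The numbers $s_\epsilon$ stay bounded as $\epsilon\to0$. Let $s$ be a limit point.\qed

\medskip
\pfof{Theorem \ref{main02}}. In the two listed cases $-K_X=2L$ is effective. Conversely, assume that $L$ is pseudo-effective and that $P$ lies on no quadric. By Propositions \ref{K3} and \ref{eleven}, it suffices to find an irreducible quartic singular along $P$. The assumptions and this conclusion are invariant under moves.

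Let $X_9$ be the blow-up of the first nine points, with half-anticanonical class $L_9$. Choose a quadric $Q$ through these points, and let $S$ and $f$ be as in Section 3. Note that a pseudo-effective class is nonnegative on a general line, and on the proper transform of a general line through any $p_i$.

\underline{Step 1.} Some positive multiple of $-K_S$ is effective.

By Lemma \ref{quadrics}, the proper transform of $Q$ on $X$ has class $2H-\sum_{p_i\in Q}E_i$. Apply Lemma \ref{restrict} to $L$ and this divisor. Intersecting with a line through a point of $P\setminus Q$ gives $s\leq1/2$. Pushing the restricted class forward to $S$, we see that $-(1-s)K_S$ is pseudo-effective.

Let $-K_S\equiv\Pi+N$ be the Zariski decomposition, which has rational coefficients. Since $f$ is nef and $f\cdot K_S=0$, we have $f\cdot\Pi=0$. By the Hodge index theorem, $\Pi$ is a nonnegative rational multiple of $f$. As $f$ is effective and $S$ is rational, the claim follows.

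\underline{Step 2.} The candidate surface.

By Step 1 and the proof of Proposition \ref{ring}, $|kL_9|$ is a pencil for $k=1$ or $k=2$. Its base curve is the image of the member of $|-kK_S|$. By Proposition \ref{reduction} we may assume, after moves, that
\begin{equation}\label{negative}
L_9\cdot R<0\quad\text{for every component $R$ of the base curve in $X_9$.}
\end{equation}
Choose $p_j\in P\setminus Q$, and let $M$ be the member of the pencil through $p_j$. It is irreducible by Lemma \ref{invariant}(2), so it is a quadric or a quartic K3 surface. For $i\geq10$ put $\mu_i=\mult_{p_i}M$. Then $\mu_i\leq k$, by Lemma \ref{quadrics} if $k=1$ and by Proposition \ref{K3} if $k=2$.

Apply Lemma \ref{restrict} to $L$ and the proper transform of $M$ on $X$. For some $s\geq0$ the class
\[\eta=(1-sk)L_9-\sum_{i\geq10}(1-s\mu_i)E_i\]
is pseudo-effective on $X$ and on $\widetilde M$. Intersecting with a general line gives $sk\leq1$.

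\underline{Step 3.} We show that $sk=1$.

Let $C=\sum a_tC_t$ be the pullback to $\widetilde M$ of the proper transform of $Q$ on $X_9$. It has class $L_9$. We have $C\cdot C_t=0$ if $C_t$ is contracted in $X_9$, and $C\cdot C_t<0$ otherwise, by \eqref{negative}. The proper transform of $M$ on $X_9$ is normal, so each connected component of $C$ contains a curve which is not contracted. The identity
\[\Bigl(\sum_tx_ta_tC_t\Bigr)^2=\sum_ta_tx_t^2\,C\cdot C_t-\sum_{t<t'}a_ta_{t'}(x_t-x_{t'})^2\,C_t\cdot C_{t'}\]
now shows that the intersection matrix of the $C_t$ is negative definite.

Let $E$ be the pullback of $E_j$ to $\widetilde M$. It is a nonzero effective divisor disjoint from $C$. Suppose $sk<1$. Then all the numbers $1-s\mu_i$ are positive, so $C-\epsilon E$ is pseudo-effective for some rational $\epsilon>0$. Its Zariski decomposition gives $C\equiv\Pi'+N'+\epsilon E$, with $\Pi'$ nef and $N'$ effective. Cancel the common part of $C$ and $N'$. We obtain
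\[C'\equiv\Pi'+N'',\qquad 0\leq C'\leq C,\quad N''\geq\epsilon E,\]
where $C'$ and $N''$ have no common component. Then $C'\neq0$ and $(C')^2\geq0$, which contradicts negative definiteness.

\underline{Step 4.} Conclusion.

Now $\eta=-\sum_{i\geq10}(1-\mu_i/k)E_i$. Intersecting with a line through $p_i$ gives $\mu_i\geq k$ for every $i\geq10$. Since $P$ lies on no quadric, $k=2$, and $M$ is an irreducible quartic singular along $P$. This proves the first assertion.

For the second, let $P$ be Cremona special. A nonzero pseudo-effective class with a finite orbit under $\PsAut(X)$ has a finite orbit under $W$. By Lemma \ref{invariant} it is a positive multiple of $L$, and the first assertion applies.\qed

\end{document}
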